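\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\newcommand{\pfbegin}{\noindent{\em Proof:}\;}
\newcommand{\pfend}{\hfill$\Box$\medskip}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qu}{\breve{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Ind}{Ind}
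\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Coefficients of automorphic Galois representations]{On the Coefficients of the
Galois Representations Attached to Regular Algebraic Cusp Forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris, Lan, Taylor and Thorne attach Galois representations over $\Qb_p$ to a regular
algebraic cuspidal automorphic representation $\pi$ of $GL_n$ over a CM or totally real
field $E$. We show that all of them are defined over the completions of the compositum of
the rationality field $K$ of $\pi$ with any conjugate of $E$. If one of them has large
image, or if $\pi$ has a square integrable component, we show that they take values, at
every prime, in a single central simple algebra over $K$. In many cases this algebra has an
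involution and a Hodge structure of the kind that a motive would supply. No self-duality
is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a CM or totally real field and let $\pi$ be a regular algebraic cuspidal
automorphic representation of $GL_n(\A_E)$, with field of rationality $K\subset\C$. For each
prime $p$ and each $\imath:\Qb_p\iso\C$, theorem A of \cite{hltt} provides a semi-simple
representation $r_{p,\imath}(\pi):G_E\to GL_n(\Qb_p)$. If $\imath$ induces the place
$\lambda$ of $K$ we also call it $r_\lambda$. We prove the following sharper form of that
theorem (see proposition \ref{ht} and theorems \ref{big} and \ref{sqint}).

\begin{ithm}\label{thma}
\begin{enumerate}
\item Let $\tau:E\hookrightarrow\C$ be any embedding. For every $p$ and $\imath$, each
irreducible constituent of $r_{p,\imath}(\pi)$ is defined over the closure of
$\imath^{-1}(K\cdot\tau E)$.
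\item Suppose that at least one of the following holds:
\begin{enumerate}
\item for one pair $(p,\imath)$ the Zariski closure of the image of $r_{p,\imath}(\pi)$
contains $SL_n$;
\item $\pi_v$ is essentially square integrable for one finite place $v$;
\item $n=2$.
\end{enumerate}
Then there is a central simple $K$-algebra $D$ of degree $n$ such that, for every finite
place $\lambda$ of $K$, the representation $r_\lambda$ arises by extension of scalars from a
continuous homomorphism
\[ G_E\longrightarrow (D\otimes_K K_\lambda)^\times . \]
In case (b) the invariants of $D$ are given by an explicit formula in terms of $\pi_v$.
\end{enumerate}
\end{ithm}

For instance, if $E=\Q$ then every $r_\lambda$ is defined over $K_\lambda$. For general $E$
this is false: for each $n$ we give an example with Schur index $n$ (proposition
\ref{example}). The second part says that the obstructions to defining $r_\lambda$ over
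$K_\lambda$ vanish for all but finitely many $\lambda$ and obey the reciprocity law of the
Brauer group of $K$. If $\pi$ came from a motive, as Clozel \cite{clozel} conjectures, the
Betti realization would explain this. However without a self-duality hypothesis no such
motive is known in general.

The Betti realization would also be a polarizable Hodge structure. Our second result (see
theorem \ref{hodge}) confirms what this predicts about the $r_\lambda$. The weight $w$ and
the sets of integers $\HT_\tau(\pi)$ are recalled in section \ref{quoted}.

\begin{ithm}\label{thmb}
Suppose either that $\pi$ has a supercuspidal component, or that $n\geq 3$ and (a) holds.
Then $D$ may be chosen with an involution $*$, inducing complex conjugation on $K$, with
the following property. If $G/\Q$ is the group of $x\in D^\times$ with
$x^*x\in\mathbb{G}_m$, then for every prime $p$ the $r_\lambda$ with $\lambda|p$ together
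form a homomorphism
\[ r_p:G_E\longrightarrow G(\Q_p) \]
with multiplier $\epsilon_p^{-w}$.

Suppose in addition that $\pi$ has a supercuspidal component, or that $n$ is odd, or that
$w[E:\Q]$ is odd. Then, given $\tau:E\hookrightarrow\C$, one may choose $(D,*)$ so that there
is also a real algebraic homomorphism $h:\C^\times\to G(\R)$ such that
\begin{itemize}
\item $x\mapsto h(i)^{-1}x^*h(i)$ is a positive involution of $D\otimes_\Q\R$;
\item for each $\sigma\in\Aut(\C)$ the eigenvalues of $h(z)$ in $D\otimes_{K,\sigma}\C$ are
the $z^a\bar z^{w-a}$ with $a\in\HT_\tau({}^\sigma\pi)$.
\end{itemize}
\end{ithm}

We mention two consequences. If $G$ is connected and the image of one $r_p$ is Zariski
dense in $G^{\rm ad}$, then $G^{\rm ad}$ is a $\Q$-form of the adjoint monodromy group at
every prime without exception (corollary \ref{serre}). The existence of such a form is
predicted in \cite{serre3}. Secondly, suppose that $\pi$ is a weight $0$ form on $PGL_2$
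with $K=\Q$ and with a square integrable component, for example one coming from a rational
Bianchi newform. Then the number of $p$ for which $r_p$ cannot be defined over $\Q_p$ is
even (corollary \ref{bianchi}). This agrees with the expectation that $\pi$ belongs to an
elliptic curve or to an abelian surface with quaternionic multiplication.

The representations $r_{p,\imath}(\pi)$ were also constructed by Scholze \cite{scholze}.
Their local behaviour was determined, up to monodromy, by Varma \cite{varma} away from $p$
and by A'Campo, Hevesi, Thorne and Whitmore \cite{ahtw} at $p$. These two papers are our main
input. As for coefficients, it is known that a regular compatible system can be realized
over the completions of some number field, chosen using auxiliary Frobenius elements, and
that for a density one set of primes its constituents are residually irreducible and so
have Schur index one (see \cite{ch} and section 5.3 of \cite{blggt}). Hui \cite{hui1} proves
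residual irreducibility at almost all primes for constituents of type A, and Shavali
\cite{shavali} computes monodromy groups for $n=4$ over totally real fields. What we add is
control of the remaining primes, and of the relation between them and the infinite place.

The arguments are short. The first part of theorem \ref{thma} holds because a Hodge--Tate
weight of multiplicity one cuts out a simple module; this device will be familiar to
experts. For the second part we study the algebra $A_\lambda$ spanned by the image of
$r_\lambda$. In cases (a) and (c) an argument with Hecke characters, which goes back to Serre
\cite{serre1}, shows that $A_\lambda$ is almost always split. The unitarity of $\pi$ then
makes the invariants at complex conjugate places cancel. In case (b) the Weil group at $v$
spans an algebra $B$ over $K$ itself. Away from the residue characteristic of $v$ it has the
same invariants as $A_\lambda$, and at that characteristic the two differ by the slope of an
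isocrystal. For theorem \ref{thmb} the Hodge--Tate cocharacter alters $B$ twice, once at the
residue characteristic of $v$ and once at infinity, and the two alterations have the same
Kottwitz invariant.

The formula in case (b) is modelled on Honda--Tate theory \cite{tate}. Related formulae
appear for modular forms in \cite{bg} and in a purely local setting in \cite{suzuki}. The
exchange of $p$ and $\infty$ is the one that occurs in $p$-adic uniformization \cite{rz} and
in Ancona's work \cite{ancona}. The use of Kottwitz's exact sequence to glue $p$-adic
monodromy groups is taken from \cite{hui2}.

Our results fall short of what one expects. The second part of theorem \ref{thma} should
hold for all $\pi$. We show that it would follow from the usual irreducibility conjectures
(proposition \ref{recip}), but we do not prove it, for instance, for symplectic $\pi$ with
$n\geq4$ and no square integrable component. We construct $h$ only in the cases listed, it is
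not canonical, and we construct no motive. Finally, we say nothing about fields $E$ that are
neither CM nor totally real.

\subsection*{Notation}

For a finite place $v$ of $E$ we write $q_v$ for the order of the residue field and $\Frob_v$
for a geometric Frobenius element of the Weil group $W_{E_v}$. The Artin map sends
uniformizers to geometric Frobenius elements, so that $|\Frob_v|=q_v^{-1}$. We set
$\rec^T(\pi_v)=\rec_{E_v}(\pi_v|\det|^{(1-n)/2})$; this normalization commutes with
$\Aut(\C)$. The cyclotomic character $\epsilon_p$ has Hodge--Tate weight $-1$. We write
$\Qu_p$ for the completion of the maximal unramified extension of $\Q_p$.

If $\lambda|p$ is a place of $K$ then $\ord_\lambda$ is the valuation with
$\ord_\lambda(p)=1$, and $K_p=K\otimes\Q_p$. Invariants of central simple algebras are
normalized in the usual way, so that the endomorphism algebra of an isocrystal over $\Qu_p$
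which is isoclinic of slope $s$ has invariant $-s$. An involution is an anti-automorphism
whose square is the identity. Irreducibility of $r_\lambda$, or of its reduction, is always
meant over $\Qb_p$, or over $\overline{\F}_p$.

\section{The compatible system.}

\subsection{Results from the literature.}\label{quoted}

By \cite{clozel}, for $\sigma\in\Aut(\C)$ there is a regular algebraic cuspidal
representation ${}^\sigma\pi$ with finite part $\pi^\infty\otimes_{\C,\sigma}\C$, and the fixed
field $K$ of the stabilizer of $\pi^\infty$ is a number field. If $\pi$ has weight
$(a_{\tau,i})$ we put
\[ \HT_\tau(\pi)=\{a_{\tau,1}+n-1,\ a_{\tau,2}+n-2,\ \dots,\ a_{\tau,n}\}, \]
a set of $n$ distinct integers. Clozel's purity lemma gives an integer $w$, the same for all
${}^\sigma\pi$, such that $\HT_{\bar\tau}({}^\sigma\pi)=w-\HT_\tau({}^\sigma\pi)$ and
${}^\sigma\pi\otimes\|\det\|^{(w+1-n)/2}$ is unitary.

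\begin{thm}\label{lgc}
Let $r=r_{p,\imath}(\pi)$ and let $v$ be a finite place of $E$.
\begin{enumerate}
\item If $v|p$ then $r|_{G_{E_v}}$ is de Rham, and its Hodge--Tate weights with respect to
$\tau:E_v\hookrightarrow\Qb_p$ are $\HT_{\imath\tau}(\pi)$.
\item We have $\WD(r|_{G_{E_v}})^{\rm ss}\cong\imath^{-1}\rec^T(\pi_v)^{\rm ss}$.
\item If $\pi_v$ is unramified then $r|_{G_{E_v}}$ is unramified when $v\nmid p$ and
crystalline when $v|p$.
\end{enumerate}
\end{thm}

For $v\nmid p$ this is the main theorem of \cite{varma}. For $v|p$ it is the main theorem of
\cite{ahtw} together with its corollary bounding the monodromy. (If $E$ is totally real, one
first makes a base change to a quadratic CM extension in which $v$ splits and over which
$\pi$ remains cuspidal.)

For unramified $\pi_v$ put $a_v^{\pm}=\tr\rec^T(\pi_v)(\Frob_v^{\pm1})\in K$. By the Cebotarev
density theorem there is a continuous function $t_p:G_E\to K_p$ with $t_p(\Frob_v)=a_v^+$ for
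almost all $v$, whose $\lambda$-component is $\tr r_\lambda$. It follows, using strong
multiplicity one, that the $a_v^+$ generate $K$. The complex conjugate of a unitary
representation is its contragredient, so $\overline{\sigma(a_v^+)}=\sigma(q_v^wa_v^-)$ for all
$\sigma$. Hence complex conjugation preserves $K$ and commutes with all its embeddings, so
that $K$ is totally real or CM. Moreover
\begin{equation}\label{unitary}
\overline{t_p(g)}=\epsilon_p(g)^{-w}\,t_p(g^{-1})\qquad(g\in G_E).
\end{equation}

\subsection{The algebra spanned by the image.}

\begin{lem}\label{span}
Let $k\subset\Omega$ be fields of characteristic $0$, with $\Omega$ algebraically closed, and
let $\rho:\Gamma\to GL_m(\Omega)$ be a semi-simple representation of a group with character
valued in $k$. Let $A$ be the $k$-span of $\rho(\Gamma)$. Then $A\otimes_k\Omega$ embeds in
$M_m(\Omega)$, and $A$ is the quotient of $k[\Gamma]$ by the radical of the form
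$\tr\rho(xy)$. In particular $A$ depends only on the character, and if $\rho$ is irreducible
then $A$ is central simple of degree $m$.
\end{lem}

\pfbegin
The $\Omega$-span of $\rho(\Gamma)$ is a semi-simple algebra, so the trace form is
non-degenerate on it. Choose a basis of it in $\rho(\Gamma)$. By Cramer's rule the
coordinates of each $\rho(\gamma)$ lie in $k$. The assertions follow.
\pfend

We write $A_\lambda$ for the $K_\lambda$-span of $r_\lambda(G_E)$, and
$A_p=\prod_{\lambda|p}A_\lambda$.

\begin{lem}\label{invol}
\begin{enumerate}
\item $A_p$ has an involution $*$ which induces complex conjugation on $K_p$ and sends the
image of $g\in G_E$ to that of $\epsilon_p(g)^{-w}g^{-1}$.
\item If the reduction of $r_\lambda$ is irreducible, then the $\cO_{K_\lambda}$-span of
$r_\lambda(G_E)$ is isomorphic to $M_n(\cO_{K_\lambda})$.
\end{enumerate}
\end{lem}

\pfbegin
The formula defines an involution of $K_p[G_E]$. By (\ref{unitary}) it satisfies
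$t_p(x^*)=\overline{t_p(x)}$, so it preserves the radical of the trace form.

For the second part choose $n^2$ elements of $G_E$ whose reductions form a basis of
$M_n(\overline{\F}_p)$. Their Gram matrix for the trace form is invertible over
$\cO_{K_\lambda}$, so they form a basis of the span. The span is therefore an Azumaya algebra
over $\cO_{K_\lambda}$, and so a matrix algebra.
\pfend

\subsection{Hodge--Tate weights.}

\begin{prop}\label{ht}
Let $\lambda$ and $v$ be places of $K$ and $E$ above $p$, let $\tau:E_v\hookrightarrow\Qb_p$
be continuous, and put $L=K_\lambda\cdot\tau E_v$. Then the irreducible constituents of
$r_\lambda$ are pairwise non-isomorphic and each is defined over $L$.
\end{prop}

\pfbegin
Write $r_\lambda=\bigoplus_j s_j$ with $s_j$ irreducible. Each $\tau$-Hodge--Tate weight of
$r_\lambda$ belongs to exactly one $s_j$, and with multiplicity one. In particular the $s_j$
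are distinct. Let $V=A_\lambda\otimes_{K_\lambda}L$, with $G_E$ acting by left multiplication.
This commutes with right multiplication by the algebra $V$, and by lemma \ref{span} we have
$V\otimes_L\Qb_p\cong\bigoplus_j s_j\otimes s_j^\vee$ as a bimodule. Let $a$ be a
$\tau$-Hodge--Tate weight of $s_j$. Then
\[ \gr^a(V\otimes_{\tau,E_v}B_{\rm dR})^{G_{E_v}} \]
is a right $V$-module whose extension of scalars from $L$ to $\Qb_p$ is $s_j^\vee$. Its
$L$-dual is a model of $s_j$.
\pfend

This is the first part of theorem \ref{thma}.

\section{Large image.}

\subsection{The reciprocity law.}

Consider the following condition, which is expected to hold for all $\pi$.
\begin{itemize}
\item[(I)] $r_\lambda$ is irreducible for every $\lambda$, and its reduction is irreducible
for all but finitely many $\lambda$.
\end{itemize}

\begin{prop}\label{recip}
Suppose that (I) holds. Then there is a central simple $K$-algebra $D$ of degree $n$ with
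$D\otimes_KK_\lambda\cong A_\lambda$ for all finite $\lambda$. If $K$ is not totally real,
then $\inv A_{\bar\lambda}=-\inv A_\lambda$ for all $\lambda$, and $\inv A_\lambda=0$ whenever
$\bar\lambda=\lambda$.
\end{prop}

\pfbegin
By lemmas \ref{span} and \ref{invol} each $A_\lambda$ is central simple of degree $n$, and
almost all are split. By the Albert--Brauer--Hasse--Noether theorem it suffices to find
invariants at the real places which are killed by $n$ and make the total sum zero.

If $K$ is totally real then $*$ identifies $A_\lambda$ with its opposite, so
$2\inv A_\lambda=0$. For $n$ odd all the invariants vanish. For $n$ even we can correct their
sum at a real place.

If $K$ is not totally real then $*$ is an anti-isomorphism $A_\lambda\to A_{\bar\lambda}$
extending an isomorphism of the centres, so $\inv A_{\bar\lambda}=-\inv A_\lambda$. If
$\bar\lambda=\lambda$ then $A_\lambda$ has an involution of the second kind, so its
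corestriction to the fixed field is split (\cite{kmrt}, theorem 3.1). Corestriction preserves
invariants, so $A_\lambda$ is split. Thus the invariants sum to zero.
\pfend

\subsection{Hecke characters.}

\begin{lem}\label{nochar}
Suppose that (I) fails. Then there are an integer $0<e<n$ and an algebraic Hecke character
$\chi$ of $E$ such that, for almost all $v$, the number $\chi(v)$ is an eigenvalue of
$\wedge^e\rec^T(\pi_v)(\Frob_v)$.
\end{lem}

\pfbegin
If some $r_\lambda$ has a subrepresentation of dimension $0<e<n$, then its determinant is de
Rham and so comes from an algebraic Hecke character, which has the required property.

Otherwise there are $0<e<n$, an infinite set $P$ of primes, and for $p\in P$ an isomorphism
$\imath_p$ such that the semi-simplified reduction of $r_{p,\imath_p}(\pi)$ has a
subrepresentation of dimension $e$. Call its determinant $\theta_p$. Write
${\rm red}_p(x)\in\overline{\F}_p$ for the reduction of $\imath_p^{-1}x$, when this is
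integral. We will repeatedly replace $P$ by an infinite subset.

By theorem \ref{lgc}, for $v\nmid p$ the character $\theta_p$ is trivial on the kernel of
$\rec^T(\pi_v)$ in the inertia group. So its conductor away from $p$ divides a fixed ideal
$\mathfrak f$. We may suppose that $E$ and $\pi$ are unramified above $p$, and that the
Hodge--Tate weights lie in an interval of length at most $p-2$. By \cite{fl}, theorem 5.3,
the exponents of tame inertia on the reduction are then Hodge--Tate weights. Hence
\[ \theta_p(\Art(x))=\prod_{\tau:E\hookrightarrow\C}{\rm red}_p(\tau x)^{-m_\tau} \]
for $x\in\cO_{E,(p)}^\times\subset(\cO_E\otimes\Z_p)^\times$, with integers $m_\tau$ bounded
independently of $p$. We may suppose that they do not depend on $p$. Put
$\Psi(x)=\prod_\tau(\tau x)^{m_\tau}$. If $x$ is totally positive, prime to $p$ and congruent
to $1$ modulo $\mathfrak f$, then Artin reciprocity shows that the value of $\theta_p$ on the
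ideal $(x)$ is ${\rm red}_p\Psi(x)$.

If such an $x$ is a unit, then ${\rm red}_p\Psi(x)=1$ for all $p\in P$, so $\Psi(x)=1$.
Therefore there is an algebraic Hecke character $\chi_0$ modulo $\mathfrak f$ with
$\chi_0((x))=\Psi(x)$ for all totally positive $x\equiv1\bmod\mathfrak f$. The ratio
$\theta_p/{\rm red}_p\chi_0$ is a character of the narrow ray class group modulo
$\mathfrak f$, and so lifts to one of finitely many complex characters. Thus we may suppose
that $\theta_p={\rm red}_p\chi$ for a fixed $\chi$. For each $v\nmid\mathfrak f$ with $\pi_v$
unramified, the characteristic polynomial of $\wedge^e\rec^T(\pi_v)(\Frob_v)$ vanishes at
$\chi(v)$ modulo infinitely many primes, and hence vanishes there.
\pfend

\begin{thm}\label{big}
In cases (a) and (c) of theorem \ref{thma} condition (I) holds, and hence so does the
conclusion of that theorem.
\end{thm}

\pfbegin
If not, take $e$ and $\chi$ as in the lemma, and let $\chi_\lambda$ be the $\lambda$-adic
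character attached to $\chi$. By the Cebotarev density theorem $\chi_\lambda(g)$ is an
eigenvalue of $\wedge^er_\lambda(g)$ for all $g\in G_E$.

In case (a) choose $\lambda$ as in the hypothesis. The image of the commutator subgroup of
$G_E$ is then Zariski dense in $SL_n$. So $1$ is an eigenvalue of $\wedge^eg$ for all
$g\in SL_n$, which is false for a general diagonal $g$.

In case (c) we find $r_\lambda\cong\chi_\lambda\oplus\chi_\lambda^{-1}\det r_\lambda$. Then
$\pi$ agrees at almost all places with an isobaric sum of two characters, contrary to
\cite{js}.
\pfend

\section{A square integrable place.}

{\em In this section $v$ is a place of residue characteristic $p_0$ at which $\pi_v$ is
essentially square integrable.}

\subsection{The algebra at $v$.}\label{atv}

We have
\[ \rec^T(\pi_v)^{\rm ss}\cong\bigoplus_{i=0}^{k-1}\rho|\cdot|^i \]
with $\rho$ irreducible of dimension $m=n/k$. The group $\Aut(\C/K)$ permutes the summands,
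and commutes with twisting by the rational valued character $|\cdot|$. As the twists
$\rho|\cdot|^i$ for $i\in\Z$ are distinct, it fixes $\rho$. So the character of $\rho$ is
valued in $K$, and the $K$-span $B$ of $\rho(W_{E_v})$ is a central simple $K$-algebra of
degree $m$. Each $\rho|\cdot|^i$ has the same span.

Put $\delta=\det\rho(\Frob_v)\in K^\times$ and $w'=w+k-1$. The unitarity of
${}^\sigma\pi\otimes\|\det\|^{(w+1-n)/2}$ gives
$|\sigma\delta|^kq_v^{-mk(k-1)/2}=q_v^{nw/2}$, that is
\begin{equation}\label{weil}
|\sigma\delta|=q_v^{mw'/2}\qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}
For each place $\lambda$ of $K$ define $c_\lambda\in\Q/\Z$ by
\[ c_\lambda=\left\{\begin{array}{ll}
[K_\lambda:\Q_{p_0}]\dfrac{\ord_\lambda\delta}{m\ord_\lambda q_v}&\text{if }\lambda|p_0,\\[8pt]
w'/2&\text{if $\lambda$ is real},\\[2pt]
0&\text{otherwise.}\end{array}\right. \]

\subsection{Comparison with the global representation.}

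\begin{lem}\label{compare}
Let $\lambda|p$ be a finite place and let $s$ be an irreducible constituent of $r_\lambda$.
Then the character of $s$ is valued in $K_\lambda$, and the $K_\lambda$-span $A$ of $s(G_E)$
has invariant $\inv_\lambda B+c_\lambda$.
\end{lem}

\pfbegin
We suppress $\imath$. By theorem \ref{lgc}, $\WD(s|_{G_{E_v}})^{\rm ss}$ is the sum of the
$\rho|\cdot|^i$ for $i$ in a non-empty set, and distinct constituents give disjoint sets. The
group $\Gal(\Qb_p/K_\lambda)$ permutes the constituents and fixes each $\rho|\cdot|^i$. So it
fixes $s$, and $A$ is central simple. Fix $i$ in the set attached to $s$.

Let $V=A$, with $G_E$ acting on the left and $A$ on the right. If $p\neq p_0$ put
$R=K_\lambda$, and let $\cW$ be $V$ with the action of $W_{E_v}$ underlying its Weil--Deligne
representation. If $p=p_0$ put $R=K_\lambda\otimes_{\Q_p}\Qu_p$, and let $\cW$ be the
extension of scalars of $D_{\rm pst}(V|_{G_{E_v}})$ to $\Qu_p$. It has a Frobenius $\varphi$
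and Fontaine's $R$-linear action of $W_{E_v}$, which commutes with $\varphi$. In both cases
these structures commute with $A$, and each geometric fibre of $\cW$ over $R$ is
$\WD(s|_{G_{E_v}})\otimes s^\vee$.

Choose $a>0$ such that $z=\Frob_v^a$ is central in the image of $W_{E_v}$. It acts on
$\rho|\cdot|^i$ by a scalar $\zeta q_v^{-ai}$, where $\zeta\in K$ and $\zeta^m=\delta^a$. Let
$\cW_i\subset\cW$ be the generalized eigenspace of $z$ for this eigenvalue. Its geometric
fibres are $\rho|\cdot|^i\otimes s^\vee$. Let $C$ be the $K_\lambda$-span of $W_{E_v}$ in
$\End_{A\otimes R}(\cW_i)$. Applying lemma \ref{span} to each geometric fibre, we get
\begin{equation}\label{key}
C\cong B\otimes_KK_\lambda,\qquad C\otimes_{K_\lambda}R=\End_{A\otimes R}(\cW_i).
\end{equation}
If $p\neq p_0$ this shows that $B\otimes_KK_\lambda$ is the endomorphism algebra of a non-zero
right $A$-module, and we are done.

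Suppose that $p=p_0$. We may take $a$ so divisible that $z$ fixes a finite extension $E'/E_v$
over which $V$ is semi-stable. If $q_v=p^f$, then $z$ acts on $D_{\rm st}(V|_{G_{E'}})$ as
$\varphi^{af}$. Hence the isocrystal $\cW_i$ is isoclinic, of slope
\[ u=\frac{\ord_\lambda\delta}{m\ord_\lambda q_v}-i. \]
Its endomorphism algebra is central simple over $\Q_p$ with invariant $-u$. So the centralizer
$Z$ of $K_\lambda$ in this algebra is central simple over $K_\lambda$ with invariant
$-[K_\lambda:\Q_p]u=-c_\lambda$. As $C$ commutes with $\varphi$, (\ref{key}) shows that $C$ is
the whole centralizer of $A^{\rm op}$ in $Z$. Therefore
$Z\cong C\otimes_{K_\lambda}A^{\rm op}$, and $\inv_\lambda B-\inv A=-c_\lambda$.
\pfend

\begin{thm}\label{sqint}
There is a central simple $K$-algebra $D$ of degree $n$ with
\[ \inv_\lambda D=\inv_\lambda B+c_\lambda \]
for all places $\lambda$. For each finite $\lambda$ the representation $r_\lambda$ arises from
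a continuous homomorphism $G_E\to(D\otimes_KK_\lambda)^\times$.
\end{thm}

\pfbegin
By (\ref{weil}) we have $|N_{K/\Q}\delta|=q_v^{mw'[K:\Q]/2}$, and so
\[ \sum_{\lambda|p_0}c_\lambda=w'[K:\Q]/2. \]
The number of real places of $K$ is congruent to $[K:\Q]$ modulo $2$, so
$\sum_\lambda c_\lambda=0$. Thus the stated invariants define a Brauer class over $K$.

Let $\lambda$ be finite and let $\Delta$ be the division algebra over $K_\lambda$ in this
class, say of degree $d$. By the lemma, a constituent of $r_\lambda$ of dimension $n_j$ spans
$M_{n_j/d}(\Delta)$. So $d|n$, and $r_\lambda$ arises from a block diagonal homomorphism to
$GL_{n/d}(\Delta)$.

To see that the class contains an algebra of degree $n$, it remains to check that $nw'$ is
even when $K$ is totally real. In that case (\ref{unitary}) gives
$r_\lambda\cong r_\lambda^\vee\otimes\epsilon_p^{-w}$. So the Hodge--Tate weights of
$\det r_\lambda$ equal $nw/2$, and $nw$ is even. Also $n(k-1)$ is even because $k|n$.
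\pfend

Note that we did not need to know that $r_\lambda$ is irreducible, nor anything about its
monodromy at $v$. The proof of theorem \ref{thma} is now complete.

\begin{cor}\label{bianchi}
Suppose also that $n=2$, that $\pi$ has weight $0$ and trivial central character, and that
$K=\Q$. Then $D$ is an indefinite quaternion algebra, so the number of primes $p$ for which
$r_{p,\imath}(\pi)$ is not defined over $\Q_p$ is even. There are no such primes if and only
if $\pi_v$ is special or $B$ is the quaternion algebra ramified exactly at $p_0$ and $\infty$.
\end{cor}

\pfbegin
Here $w=1$ and $\det\rec^T(\pi_v)=|\cdot|^{-1}$. If $\pi_v$ is special then $B=\Q$, $w'=2$ and
$\delta=\pm q_v$, so $D$ is split. If $\pi_v$ is supercuspidal then $w'=1$ and $\delta=q_v$,
so $c_{p_0}=c_\infty=1/2$. Moreover $\rho|\cdot|^{1/2}$ is irreducible with image conjugate
into $SU(2)$, so $\inv_\infty B=1/2$. Finally $r_{p,\imath}(\pi)$ is irreducible by theorem
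\ref{big}, so it is defined over $\Q_p$ exactly when $D$ splits at $p$.
\pfend

\section{Involutions and Hodge structures.}

\subsection{Kottwitz invariants.}

Let $H$ be a connected reductive group, with algebraic fundamental group $\pi_1(H)$. For a
cocharacter $\mu$ we write $[\mu]$ for its class in any group of Galois coinvariants of
$\pi_1(H)$. We will use the following facts. Signs will play no role.

\begin{itemize}
\item[(K1)] If $H$ is defined over $\Q_x$, for a place $x$ of $\Q$, there is a functorial map
$\kappa:H^1(\Q_x,H)\to\pi_1(H)_{G_{\Q_x}}$ which for tori is Tate--Nakayama duality. If $H'$
is the twist of $H$ by a cocycle $z$, then the class in $H^1(\Q_x,H')$ which undoes the twist
has invariant $-\kappa(z)$. (See \cite{kottwitz2}, theorem 1.2 and lemma 1.4.)

\item[(K2)] If $H$ is defined over $\Q$, then a family of classes $z_x\in H^1(\Q_x,H)$, almost
all trivial, comes from $H^1(\Q,H)$ if and only if $\sum_x\kappa(z_x)=0$ in
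$\pi_1(H)_{G_\Q}$. (See \cite{kottwitz2}, proposition 2.6.)

\item[(K3)] If $H$ is defined over $\Q_p$, then $\kappa$ extends to the set of isocrystals
with $H$-structure, and $H^1(\Q_p,H)$ is the subset where the Newton cocharacter is trivial
\cite{kottwitz1}. If $b$ is the isocrystal of a crystalline representation valued in
$H(\Q_p)$, and $\mu$ is the Hodge--Tate cocharacter of this representation with respect to an
embedding of the base field in $\Qb_p$, then $\kappa(b)=[\mu]$. (See \cite{rz}, proposition
1.20, when the derived group is simply connected, and \cite{wint} in general. See also
\cite{cs}, proposition 3.5.3.)
\end{itemize}

By a {\em pair} we mean a central simple $K$-algebra of degree $n$ with an involution inducing
complex conjugation on $K$, or the analogous object over $K\otimes\Q_x$. Its {\em similitude
group} is the group, over $\Q$ or $\Q_x$, of units $y$ with $y^*y\in\mathbb{G}_m$. Its {\em
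inner group} is the image of the identity component of the similitude group in the
automorphism group of the pair. This is connected and reductive, and its cocycles may be used
to twist the pair. If $K$ is not totally real then the inner group is the whole group of
$K$-linear automorphisms, and any two pairs over the same base are such twists of each other.

\subsection{The global pair.}

\begin{thm}\label{hodge}
Under the hypotheses of the first paragraph of theorem \ref{thmb} there is a pair $(D,*)$ with
$(D,*)\otimes\Q_p\cong(A_p,*)$ for all $p$. Under those of the second paragraph it may be
chosen so that there is a homomorphism $h$ as described there.
\end{thm}

By lemma \ref{invol} this implies theorem \ref{thmb}.

\medskip

\pfbegin
Fix $\tau:E\hookrightarrow\C$. We will twist a pair $(B,*)$ whose involution is positive.
Write $G_0$ and $H$ for its similitude group and inner group. Then $H(\R)$ is compact, so
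complex conjugation acts on $\pi_1(H)$ by $-1$, and $\pi_1(H)_{G_\Q}$ is killed by $2$. We
first find classes $z_p\in H^1(\Q_p,H)$, almost all trivial, which twist $(B,*)$ into
$(A_p,*)$.

\medskip\noindent{\em The supercuspidal case.}
Suppose that $\pi_v$ is supercuspidal and take $B$ as in section \ref{atv}, so that $k=1$. By
theorem \ref{lgc} every $r_\lambda$ is irreducible. By (\ref{weil}) each
$({}^\sigma\rho)|\cdot|^{w/2}$ is irreducible with unitary determinant, and so is unitary.
Hence $\gamma^*=|\gamma|^{-w}\gamma^{-1}$, for $\gamma\in W_{E_v}$, defines a positive
involution of $B$ inducing complex conjugation on $K$.

The monodromy operator of an irreducible Weil--Deligne representation is zero. So for
$p\neq p_0$ the group $W_{E_v}$ spans $A_p$, and $(A_p,*)\cong(B,*)\otimes\Q_p$. We take
$z_p=1$.

Now let $p=p_0$, and write $G_p$ and $H_p$ for the similitude group and the inner group of
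$(A_p,*)$. Choose a finite extension $E'/E_v$ over which the homomorphism $G_E\to G_p(\Q_p)$
is crystalline and valued in $G_p^0$. By Steinberg's theorem the fibre functor
$D_{\rm cris}\otimes\Qu_p$ on representations of $G_p^0$ is isomorphic to the standard one.
Fix such an isomorphism. Then the isocrystal of the representation $V=A_p$ is
$A_p\otimes\Qu_p$, and its Frobenius is that of $\Qu_p$ followed by left multiplication by some
$b\in G_p^0(\Qu_p)$.

An element $\gamma\in W_{E_v}$ commutes with the right action of $A_p$, so it acts on this
isocrystal through left multiplication by some $y_\gamma\in A_p\otimes\Qu_p$. By (\ref{key})
the $y_\gamma$ span over $K_p$ a copy of $B\otimes\Q_p$. This copy is the algebra of
invariants of the Frobenius twisted by ${\rm Ad}(b)$, and it spans $A_p\otimes\Qu_p$. The
pairing
\[ V\times V\longrightarrow A_p\otimes\epsilon_p^{-w},\qquad(y,y')\longmapsto y^*y' \]
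is $G_{E_v}$-equivariant, where the factor $A_p$ on the right has the trivial action. It is
also a morphism of representations of $G_p^0$. Applying $D_{\rm pst}$ we get
$y_\gamma^*y_\gamma=|\gamma|^{-w}$.

Thus $(B,*)\otimes\Q_p$ is the twist of $(A_p,*)$ by the image $\bar b$ of $b$ in $H_p$. As the
invariants span, $\bar b$ has trivial Newton cocharacter and lies in $H^1(\Q_p,H_p)$. Let
$z_p\in H^1(\Q_p,H)$ be the class which undoes this twist.

Choose $\imath:\Qb_p\iso\C$ such that $\imath^{-1}\tau$ induces $v$. Take the Hodge--Tate
cocharacter for an extension of $\imath^{-1}\tau$ to $E'$, and transport it, by the twisting
isomorphism and $\imath$, to a cocharacter $\mu$ of $G_{0,\C}^0$. By (K1) and (K3) we have
\begin{equation}\label{sum}
\sum_{p<\infty}\kappa(z_p)=[\mu]\quad\text{in }\pi_1(H)_{G_\Q}.
\end{equation}

\medskip\noindent{\em The case of large image.}
Suppose that $n\geq3$ and that (a) holds. Then $r_\lambda$ is not a twist of its dual, so by
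(\ref{unitary}) the field $K$ is not totally real. Let $B=M_n(K)$, with $*$ the conjugate
transpose. By theorem \ref{big} each $(A_p,*)$ is a pair, and so is the twist of $(B,*)$ by a
class $z_p$. For almost all $p$, lemma \ref{invol} provides a $*$-stable order in $A_p$
isomorphic to $M_n(\cO_K\otimes\Z_p)$. If $p$ is also odd and unramified in $K$, then $*$ is
adjoint to a unimodular hermitian form. Such a form has an orthonormal basis, so $z_p=1$.

In this case we obtain $\mu$ from the Hodge--Tate cocharacter for $\imath^{-1}\tau$, using any
$p$, any $\imath$ and any isomorphism of pairs over $\Qb_p$.

\medskip\noindent{\em The infinite place.}
In both cases theorem \ref{lgc}, applied to ${}^\sigma\pi$, shows that the weights of $\mu$ in
$B\otimes_{K,\sigma}\C$ are $\HT_\tau({}^\sigma\pi)$. Conjugate $\mu$ into a maximal torus $T$
of $G_{0,\R}^0$, and put $h(z)=\mu(z)\overline{\mu(z)}\in T(\R)$. The group $T(\R)$ is compact
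modulo the scalars $\R^\times$, and the multiplier of $\mu(z)$ is $z^w$. So $h(z)=z^w$ for
real $z$, and the eigenvalues of $h(z)$ are those required in theorem \ref{thmb}.

The image $\overline T$ of $T$ in $H$ is compact, and $h(i)$ has the same image in
$\overline T$ as $\mu(-1)$. Let $z_\infty\in H^1(\R,H)$ be the class of the cocycle sending
complex conjugation to this element. Tate--Nakayama duality for $\overline T$ gives
$\kappa(z_\infty)=[\mu]$. The corresponding twist of $B\otimes\R$ is
\[ \{y\in B\otimes_\Q\C:\ \bar y=h(i)^{-1}yh(i)\}, \]
where the bar acts on the factor $\C$. It contains $T(\R)$. On it the map
$y\mapsto h(i)^{-1}y^*h(i)$ coincides with $y\mapsto\bar y^*$, and so is a positive
involution.

\medskip\noindent{\em Conclusion.}
If (\ref{sum}) holds, then the invariants of the $z_x$ sum to $2[\mu]=0$. By (K2) they come
from a global class, and the twist $(D,*)$ of $(B,*)$ by this class has all the required
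properties. This settles the supercuspidal case.

Return to the case of large image. Every element of $\pi_1(H)_{G_\Q}$ has the form $[\mu']$
for a cocharacter $\mu'$ of $\overline T$, and so is the invariant of a class in $H^1(\R,H)$.
Hence (K2) always provides a pair $(D,*)$ with the correct completions at all finite primes.

If $n$ is odd then $\pi_1(H)_{G_\Q}$ is killed by both $n$ and $2$, so (\ref{sum}) holds.

Finally suppose that $w[E:\Q]$ is odd. Then $E$ is totally real, so each
$\HT_\tau({}^\sigma\pi)$ is stable under $a\mapsto w-a$. Thus $n$ is even and the twist by
$z_\infty$ has signature $(n/2,n/2)$ at every infinite place. For each $\lambda$ the algebra
$K_\lambda\otimes_\Q E$ has a factor of odd degree over $K_\lambda$, so by proposition \ref{ht}
the index of $A_\lambda$ is odd. The algebra of proposition \ref{recip} therefore has the form
$D=M_2(D_1)$. By that proposition its corestriction to the maximal totally real subfield of
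$K$ is split, so $D_1$ has an involution of the second kind (\cite{kmrt}, theorem 3.1). Give
$D$ the involution adjoint to the hyperbolic plane over $D_1$.

This pair has signature $(n/2,n/2)$ at every infinite place. Above a couple of places
$\lambda\neq\bar\lambda$ a pair is determined by its underlying algebra. If
$\lambda=\bar\lambda$ then $A_\lambda$ is split. In this case let $c\in A_\lambda$ be the image
of a complex conjugation. As $w$ is odd we have $c^*=-c$, so the idempotent $e=(1+c)/2$
satisfies $e^*=1-e$, and the involution of $A_\lambda$ is hyperbolic. Thus $(D,*)$ has the
required completion at every place.
\pfend

\begin{cor}\label{serre}
In the situation of theorem \ref{thmb} suppose that $G$ is connected, and that for one prime
$p$ the image of $r_p$ in $G^{\rm ad}(\Q_p)$ is Zariski dense. Then for every prime $p$ this
image is Zariski dense and open.
\end{cor}

\pfbegin
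The actions of $G_E$ by conjugation on $D\otimes\Q_p$ form a semi-simple compatible system
with rational coefficients. By \cite{serre2} the rank and the component group of the Zariski
closure $M_p\subset G^{\rm ad}_{\Q_p}$ of the image do not depend on $p$. So $M_p$ is connected
and reductive of maximal rank.

Its preimage in $G$ spans $D\otimes\Q_p$, and so has the same centre as $G$. Hence the roots
of $M_p$ generate the root lattice of $G$. They form a closed symmetric subsystem, and such a
subsystem contains every root in its $\Z$-span. Therefore $M_p=G^{\rm ad}_{\Q_p}$.

The Lie algebra of the image is now an ideal in that of $G^{\rm ad}_{\Q_p}$. It projects
non-trivially to each simple factor, because the image in that factor is compact and
infinite. So it is the whole Lie algebra, and the image is open.
\pfend

\section{An example.}

We end by showing that $K\cdot\tau E$ cannot be replaced by $K$ in the first part of theorem
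\ref{thma}, and that the bound on the Schur index given by proposition \ref{ht} is attained.

\begin{prop}\label{example}
For each $n\geq2$ there are a CM field $E$, a regular algebraic cuspidal automorphic
representation $\pi$ of $GL_n(\A_E)$ and a place $\lambda|p$ of $K$, such that
$K_\lambda=\Q_p$, such that $[E_v:\Q_p]=n$ for all $v|p$, and such that $A_\lambda$ is a
division algebra of degree $n$.
\end{prop}

\pfbegin
Choose a prime $p\equiv1+n\bmod n^2$ and an imaginary quadratic field $F_0$ in which $p$
splits. Put $F=F_0(\zeta_n)$ and $E=F_0(\zeta_{p^n-1})$. Then $p$ splits completely in $F$ and
has local degree $n$ in $E$, and $\zeta_{n^2}\in E$. Let $M$ be the compositum of $F$ with the
subfield of $\Q(\zeta_p)$ of degree $n$, and let $L=EM$. All these fields are CM and abelian
over $\Q$. The extensions $M/F$ and $L/E$ are cyclic of degree $n$ and totally ramified above
$p$.

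Let $d$ be the class number of $M$ and let $e$ be the number of roots of unity in $M$. Choose
distinct integers $m_s$ for $s\in\Gal(M/F_0)$. For a fractional ideal $\mathfrak a$ of $M$
with $\mathfrak a^d=(a)$ set
\[ \psi(\mathfrak a)=\prod_s\big(s(a)/\overline{s(a)}\big)^{em_s}. \]
If $a$ is a unit then $a/\bar a$ is a root of unity, so this is well defined. It is an
algebraic Hecke character valued in $M$, which commutes with $\Gal(M/F)$. Its weights at the
$n$ embeddings of $M$ above any embedding of $F$ are distinct. By automorphic induction
\cite{ac} there is a regular algebraic cuspidal representation of $GL_n(\A_F)$ whose $p$-adic
representation is $\Ind_{G_M}^{G_F}\psi_\imath$. Its field of rationality lies in $F$, so by
proposition \ref{ht} this representation is defined over $\Q_p$. Its restriction $r_0$ to
$G_E$ is induced from $G_L$, is irreducible, and likewise comes from a regular algebraic
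cuspidal representation $\pi_0$.

Let $\eta$ be a faithful character of $\Gal(L/E)$. As $\zeta_{n^2}\in E$, Kummer theory gives
a character $\theta$ of $G_E$ with $\theta^n=\eta$. Put $\pi=\pi_0\otimes\theta$, so that
$r_\lambda=r_0\otimes\theta$. The trace of $r_0$ vanishes off $G_L$, and $\theta(G_L)$ consists
of $n$-th roots of unity. Hence $K\subset F$ and $K_\lambda=\Q_p$.

Both $r_0(G_L)$ and $r_\lambda(G_L)$ span over $\Q_p$ the same copy of the completion $M'$ of
$M$, a totally and tamely ramified cyclic extension of degree $n$. Let $g\in G_E$ generate
$\Gal(L/E)$. Then $r_0(g)$ and $r_\lambda(g)$ induce the same generator $t$ of $\Gal(M'/\Q_p)$,
and their $n$-th powers are scalars $u$ and $\eta(g)u$ in $\Q_p^\times$. So $r_0$ spans the
cyclic algebra $(M'/\Q_p,t,u)$, which must be split, while
\[ A_\lambda\cong(M'/\Q_p,t,\eta(g)u). \]
The index of $A_\lambda$ is therefore the order of $\eta(g)$ modulo norms from $M'$, which is
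its order in $\F_p^\times/(\F_p^\times)^n$. This is $n$, because $\eta(g)$ is a primitive
$n$-th root of unity and $(p-1)/n$ is prime to $n$.
\pfend

\end{document}
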